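\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}
\newcommand{\bld}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An Elementary Approach to Noncontractible\\ Reeb Orbits on Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using twisted Rabinowitz--Floer homology, B\"ahni showed that the quotient of a
star-shaped hypersurface by a free rotation of even order carries a
noncontractible periodic Reeb orbit. In this note we give a short elementary
proof. We divide the symplectic action by the mean energy, find a saddle point
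of this quotient on a finite-dimensional sphere of twisted loops, and pass to
the limit with the Arzel\`a--Ascoli Theorem. The saddle point exists because
spheres are not contractible. The argument applies to rotations of every order
and gives sharp bounds on the period.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Lens spaces occur as energy levels in classical mechanics. For instance, after
regularising collisions, the bounded components of the low energy levels of the
planar circular restricted three-body problem become copies of $\mathbb{RP}^3$,
see \cite{FvK18}. It is thus natural to ask which homotopy classes of loops in
a lens space contain periodic Reeb orbits.

For a star-shaped hypersurface $\Sigma \subseteq \mathbb{C}^n$ (see Definition
\ref{def:star-shaped}) we abbreviate
\begin{equation*}
  r_- := \min_{x \in \Sigma} |x| \qquad \text{and} \qquad
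  r_+ := \max_{x \in \Sigma} |x|.
\end{equation*}
Our purpose is to prove the following theorem by elementary means.

\begin{theorem}
\label{thm:main}
Let $n,m \geq 2$ and let $k_1,\dots,k_n$ be integers coprime to $m$. If a
compact connected star-shaped hypersurface $\Sigma \subseteq \mathbb{C}^n$ is
preserved by
\begin{equation*}
  \varphi(z_1,\dots,z_n) :=
  \bigl(e^{2\pi i k_1/m}z_1,\dots,e^{2\pi i k_n/m}z_n\bigr),
\end{equation*}
then there is a noncontractible periodic Reeb orbit on $\Sigma/\mathbb{Z}_m$.
It can be chosen such that it generates $\pi_1(\Sigma/\mathbb{Z}_m)$ and its
period lies in $[\pi r_-^2/m,\pi r_+^2/m]$.
\end{theorem}

For even $m$, the first assertion is the main result of B\"ahni
\cite[Theorem~1.1]{Bah21b}, which first appeared as
\cite[Theorem~1.2]{Bah21a}. His proof constructs twisted Rabinowitz--Floer
homology, establishes its invariance, and computes an equivariant version of it
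for the round sphere. The case $m = 2$ goes back to Girardi \cite{Gir84}. Two
further results are closely related, the first by its statement and the second
by its proof.

\begin{theorem}[{Abreu--Liu--Macarini, \cite[Theorem~1.1]{ALM22}}]
\label{thm:ALM}
Every $\varphi$-invariant contact form on the standard contact sphere
$\mathbb{S}^{2n-1}$ has a periodic Reeb orbit whose image is
$\varphi$-invariant.
\end{theorem}

Theorem \ref{thm:ALM} already removes the parity assumption and yields an orbit
generating the fundamental group. Its proof rests on the symplectic cohomology
of the orbifold $\mathbb{C}^n/\mathbb{Z}_m$, developed by Gironella and Zhou
\cite{GZ21}, and on its relation with Chen--Ruan cohomology.

\begin{theorem}[{Rabinowitz, \cite{Rab78}}]
\label{thm:Rabinowitz}
Every star-shaped hypersurface in $\mathbb{C}^n$ carries a periodic Reeb orbit.
\end{theorem}

Theorem \ref{thm:Rabinowitz} gives no information on symmetry, but we borrow
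the framework of its proof: a homogeneous Hamiltonian function, the action
normalised by the mean energy, and truncated Fourier series. Rabinowitz finds
his critical points with a cohomological index for circle actions
\cite{FR78}. We twist the Fourier modes and replace the index theory by the
deformation of one hemisphere. This gives the following result, in which
$\Sigma$ need not have any symmetry and $\phi^R$ denotes the Reeb flow.

\begin{theorem}[Twisted Reeb Chords]
\label{thm:chord}
Let $\Sigma \subseteq \mathbb{C}^n$ be a star-shaped hypersurface. For
$\theta_1,\dots,\theta_n \in (0,2\pi]$ set $\theta := \min_j \theta_j$ and
\begin{equation*}
  \psi(z_1,\dots,z_n) :=
  \bigl(e^{-i\theta_1}z_1,\dots,e^{-i\theta_n}z_n\bigr).
\end{equation*}
Then there exist $x \in \Sigma$ and
$\tau \in [\theta r_-^2/2,\theta r_+^2/2]$ with $\phi^R_\tau(x) = \psi(x)$.
\end{theorem}

Theorem \ref{thm:main} follows by projecting such a chord to the quotient.
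Besides calculus and path lifting, the whole proof uses three facts: the
completeness of the Fourier basis, the Arzel\`a--Ascoli Theorem, and Brouwer's
theorem that the unit sphere of a nonzero finite-dimensional Euclidean space is
not contractible \cite[Corollaries~2.14 and~2.15]{Hat02}.

Let us also compare with other variational arguments. Chords of linear
symplectomorphisms were found by Clarke \cite{Cla82} on convex hypersurfaces,
and by Jin and Lu \cite[Corollary~1.18]{JL19} on a class of hypersurfaces of
restricted contact type, by means of a twisted Ekeland--Hofer capacity. See
also \cite{SL21}. For convex hypersurfaces, the above bounds on $\tau$ are
contained in \cite{JL19}. Our hemisphere is the classical linking configuration
of \cite{BR79,Rab86,HZ87}. In \cite{HZ87,JL19} the minimax is carried out at
fixed period in a fractional Sobolev space. This requires a specially designed
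Hamiltonian function, a Palais--Smale condition, an infinite-dimensional
intersection argument, and a further step to get from nearby energy levels to
$\Sigma$. None of these is needed below, since the flow lives on a compact
sphere and the critical value is the period itself. Thus the existence
statement is known and the individual tools are classical. What this note
contributes is the short route from the latter to the former.

Section \ref{sec:dynamics} contains two preparatory lemmas. In Section
\ref{sec:quotient} we introduce the twisted action quotient and prove Theorem
\ref{thm:chord}. In Section \ref{sec:application} we deduce Theorem
\ref{thm:main}, and in Section \ref{sec:further} we comment on the scope of the
method.

\section{Hamiltonian and Gradient Dynamics}
\label{sec:dynamics}

In this section we first write the Reeb flow as a homogeneous Hamiltonian flow.
We then prove a criterion for a function on a sphere to have a critical value
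in a given interval.

\subsection{Star-Shaped Hypersurfaces}

Equip $\mathbb{C}^n$ with the real inner product
$\langle z,w \rangle := \operatorname{Re}\sum_j z_j\overline{w}_j$ and with the
Liouville form $\lambda := \frac{1}{2}\sum_j (y_j dx_j - x_j dy_j)$, following
the sign convention of \cite{Bah21b}. Thus
\begin{equation*}
  \lambda_z(v) = \tfrac{1}{2}\langle z,iv \rangle \qquad \text{and} \qquad
  d\lambda(v,w) = \langle v,iw \rangle.
\end{equation*}

\begin{definition}[Star-Shaped Hypersurface]
\label{def:star-shaped}
A compact smooth hypersurface $\Sigma \subseteq \mathbb{C}^n \setminus \{0\}$
is \bld{star-shaped}, if each ray from the origin meets it exactly once, and
transversally. Its \bld{homogeneous Hamiltonian function}
$H \colon \mathbb{C}^n \to \mathbb{R}$ is given by
\begin{equation*}
  H(sx) := s^2 \qquad \forall x \in \Sigma,\ s \geq 0.
\end{equation*}
\end{definition}

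Transversality is precisely the condition for $\lambda\vert_\Sigma$ to be a
contact form. The Reeb vector field $R$ on $\Sigma$ is determined by
$\lambda(R) = 1$ and $i_R d\lambda\vert_\Sigma = 0$. By definition,
$\Sigma = H^{-1}(1)$ and
\begin{equation}
\label{eq:pinching}
  |z|^2/r_+^2 \leq H(z) \leq |z|^2/r_-^2 \qquad \forall z \in \mathbb{C}^n.
\end{equation}

\begin{lemma}
\label{lem:Hamiltonian}
The function $H$ is of class $C^1$, its gradient $\nabla H$ is positively
homogeneous of degree one and globally Lipschitz, and
$R = -i\nabla H\vert_\Sigma$.
\end{lemma}

\begin{proof}
By transversality, $H$ is smooth away from the origin. There its gradient is
positively homogeneous of degree one, and its Hessian is positively homogeneous
of degree zero, hence bounded. Together with \eqref{eq:pinching} this shows
that $H \in C^1(\mathbb{C}^n)$ with $\nabla H(0) = 0$. The bound on the Hessian
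gives a Lipschitz estimate for $\nabla H$ along all segments avoiding the
origin, and so along all segments by continuity.

The vector field $-i\nabla H$ is orthogonal to $\nabla H$ and thus tangent to
$\Sigma$. The form $d\lambda(-i\nabla H,\cdot) = -dH$ vanishes on $T\Sigma$,
and Euler's identity gives
$\lambda_x(-i\nabla H(x)) = \frac{1}{2}\langle x,\nabla H(x)\rangle = H(x) = 1$
for all $x \in \Sigma$.
\end{proof}

\subsection{Saddle Points on Spheres}

The next lemma is a version of the Saddle Point Theorem \cite{Rab86} for
functions on a sphere.

\begin{lemma}[Saddle Point]
\label{lem:saddle}
Let $E = E^- \oplus E^+$ be an orthogonal splitting of a finite-dimensional
Euclidean space with $E^- \neq 0$, let $S \subseteq E$ be the unit sphere, and
let $e \in S \cap E^+$. Suppose that $f \in C^1(S)$ has a locally Lipschitz
gradient and that for some $0 < a \leq b$
\begin{enumerate}[label=\textup{(\roman*)}]
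  \item $f \leq 0$ on $S \cap E^-$,
  \item $f \geq a$ on $S \cap E^+$,
  \item $f \leq b$ on $S \cap (E^- \oplus \mathbb{R}e)$.
\end{enumerate}
Then $f$ has a critical value in $[a,b]$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, $\|\grad f\|^2 \geq \delta$ on $f^{-1}([a,b])$ for
some $\delta > 0$. Hence $f$ decreases at rate at least $\delta$ along its
negative gradient flow $\Phi_s$, as long as its value lies in $[a,b]$. For
$T > (b-a)/\delta$ we conclude
\begin{equation*}
  \Phi_T(\{f \leq b\}) \subseteq U := \{f < a\}.
\end{equation*}
The set $U$ contains the sphere $S^- := S \cap E^-$ by (i) and misses $E^+$ by
(ii). Writing $u = u^- + u^+$ with $u^\pm \in E^\pm$, we thus have a retraction
\begin{equation*}
  \rho \colon U \to S^-, \qquad \rho(u) := u^-/\|u^-\|.
\end{equation*}
As $\Phi_s(U) \subseteq U$ for $s \geq 0$, the maps
$\rho \circ \Phi_s\vert_{S^-}$ form a homotopy from $\id_{S^-}$ to
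$\rho \circ \Phi_T\vert_{S^-}$. By (iii), the map $\rho \circ \Phi_T$ is
defined on the whole hemisphere $S \cap (E^- + [0,+\infty)e)$, which is a disc
with boundary $S^-$. So $\id_{S^-}$ is nullhomotopic, contradicting Brouwer's
theorem.
\end{proof}

\section{The Twisted Action Quotient}
\label{sec:quotient}

In this section we prove Theorem \ref{thm:chord}. We first solve a truncation
of the boundary value problem
\begin{equation*}
  i\dot{u} = \tau \nabla H(u), \qquad u(1) = \psi(u(0)),
\end{equation*}
and then remove the truncation. Fix $\Sigma$, $\psi$ and $\theta$ as in Theorem
\ref{thm:chord} and set
\begin{equation*}
  a := \theta r_-^2/2, \qquad b := \theta r_+^2/2, \qquad I := [0,1].
\end{equation*}
On $L^2(I,\mathbb{C}^n)$ we use the real inner product
$(u,v) := \int_0^1 \langle u(t),v(t) \rangle dt$ and its norm $\|\cdot\|$.

\subsection{Critical Points of the Twisted Action Quotient}

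\begin{definition}[Twisted Fourier Modes]
Let $v_1,\dots,v_n$ be the standard basis of $\mathbb{C}^n$. The \bld{twisted
Fourier modes} are the paths
\begin{equation*}
  e_{j,k} \colon I \to \mathbb{C}^n, \qquad
  e_{j,k}(t) := e^{-i(\theta_j + 2\pi k)t}v_j,
\end{equation*}
for $1 \leq j \leq n$ and $k \in \mathbb{Z}$. For $N \geq 1$, denote by $E_N$
the complex span of the modes with $|k| \leq N$, and by $P_N$ the orthogonal
projection of $L^2(I,\mathbb{C}^n)$ onto $E_N$.
\end{definition}

The modes arise from the usual Fourier basis by multiplying the $j$-th
component with the unimodular function $e^{-i\theta_j t}$. So they form a
complex orthonormal basis, and $P_N v \to v$ for every
$v \in L^2(I,\mathbb{C}^n)$. Every $u \in E_N$ satisfies the twist condition
$u(1) = \psi(u(0))$. Moreover,
\begin{equation}
\label{eq:eigenvalues}
  i\dot{e}_{j,k} = (\theta_j + 2\pi k)e_{j,k},
\end{equation}
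so that $u \mapsto i\dot{u}$ is a symmetric endomorphism of $E_N$.

\begin{definition}[Twisted Action Quotient]
The \bld{twisted action quotient}
$\mathscr{Q} \colon E_N \setminus \{0\} \to \mathbb{R}$ is given by
\begin{equation*}
  \mathscr{Q}(u) := \frac{\int_0^1 u^*\lambda}{\mathscr{H}(u)}
  = \frac{(i\dot{u},u)}{2\mathscr{H}(u)},
  \qquad \text{where} \qquad
  \mathscr{H}(u) := \int_0^1 H(u(t))dt.
\end{equation*}
\end{definition}

\begin{proposition}[Truncated Solutions]
\label{prop:truncated}
For every $N \geq 1$ there exist $u_N \in E_N$ and $\tau_N \in [a,b]$ such that
\begin{equation}
\label{eq:truncated}
  i\dot{u}_N = \tau_N P_N \nabla H(u_N) \qquad \text{and} \qquad \|u_N\| = 1.
\end{equation}
\end{proposition}

\begin{proof}
By the quotient rule,
\begin{equation}
\label{eq:gradient}
  \grad \mathscr{Q}(u)
  = \frac{i\dot{u} - \mathscr{Q}(u)P_N\nabla H(u)}{\mathscr{H}(u)},
\end{equation}
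which is locally Lipschitz by Lemma \ref{lem:Hamiltonian}. As $\mathscr{Q}$ is
constant along rays, this vector field is tangent to the unit sphere
$S \subseteq E_N$, where it is the gradient of $f := \mathscr{Q}\vert_S$.

Let $E^-$ and $E^+$ be the complex spans of the modes in $E_N$ with $k < 0$ and
$k \geq 0$, respectively, and let $e := e_{j,0}$ for some $j$ with
$\theta_j = \theta$. For $u \in S$, equation \eqref{eq:eigenvalues} gives
\begin{equation*}
  (i\dot{u},u) \;
  \begin{cases}
    \leq 0 & \text{if } u \in E^-,\\
    \geq \theta & \text{if } u \in E^+,\\
    \leq \theta & \text{if } u \in E^- \oplus \mathbb{R}e,
  \end{cases}
\end{equation*}
while $r_-^2 \leq 1/\mathscr{H}(u) \leq r_+^2$ by \eqref{eq:pinching}. Hence
$f$ satisfies conditions (i)--(iii) of Lemma \ref{lem:saddle}, and so it has a
critical point $u_N$ with $\tau_N := f(u_N) \in [a,b]$. By \eqref{eq:gradient},
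this pair solves \eqref{eq:truncated}.
\end{proof}

\subsection{Compactness of the Sequence of Truncated Solutions}

\begin{proof}[Proof of Theorem \ref{thm:chord}]
Take $(u_N,\tau_N)$ from Proposition \ref{prop:truncated} and let $C$ be a
Lipschitz constant of $\nabla H$. The argument has three steps.

\emph{Step 1: A subsequence of $(u_N,\tau_N)$ converges in
$C(I,\mathbb{C}^n) \times [a,b]$.} As $\nabla H(0) = 0$, equation
\eqref{eq:truncated} implies $\|\dot{u}_N\| \leq bC$. By Cauchy--Schwarz,
\begin{equation*}
  |u_N(t) - u_N(s)| \leq bC|t-s|^{1/2} \qquad \forall s,t \in I.
\end{equation*}
Since $\|u_N\| = 1$, we have $|u_N| \leq 1$ at some point of $I$, and therefore
$|u_N| \leq 1 + bC$ on all of $I$. The Arzel\`a--Ascoli Theorem now provides
the subsequence. Its limit $(u,\tau)$ satisfies $\|u\| = 1$ and
$u(1) = \psi(u(0))$.

\emph{Step 2: The limit solves $\dot{u} = -i\tau\nabla H(u)$.} Along the
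subsequence we estimate
\begin{equation*}
  \|P_N\nabla H(u_N) - \nabla H(u)\|
  \leq C\|u_N - u\| + \|P_N\nabla H(u) - \nabla H(u)\| \to 0.
\end{equation*}
Integrating \eqref{eq:truncated} and passing to the limit thus yields
\begin{equation*}
  u(t) = u(0) - i\tau\int_0^t \nabla H(u(s))ds \qquad \forall t \in I.
\end{equation*}
The integrand is continuous, so $u$ is a solution of class $C^1$.

\emph{Step 3: A multiple of $u$ lies on $\Sigma$.} By Step 2, $\dot{u}$ is
orthogonal to $\nabla H(u)$. Hence $H \circ u$ is a constant $c$, and $c > 0$
because $\|u\| = 1$. By homogeneity and Lemma \ref{lem:Hamiltonian}, the path
$\gamma := u/\sqrt{c}$ lies on $\Sigma$ and solves
$\dot{\gamma} = \tau R(\gamma)$. For $x := \gamma(0)$ we conclude
$\phi^R_\tau(x) = \gamma(1) = \psi(x)$.
\end{proof}

\section{Application to Lens Spaces}
\label{sec:application}

In this section we project a twisted Reeb chord to the quotient.

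\begin{proof}[Proof of Theorem \ref{thm:main}]
The rotation $\varphi$ preserves $\lambda$, and it generates a free
$\mathbb{Z}_m$-action on $\Sigma$ since every $k_j$ is coprime to $m$. Thus
$p \colon \Sigma \to \Sigma/\mathbb{Z}_m$ is a covering map, the contact form
descends, and $p$ intertwines the two Reeb flows.

Choose $\ell$ with $\ell k_1 \equiv -1 \pmod m$. Then $\psi := \varphi^\ell$ is
again a generator of $\mathbb{Z}_m$. Its angles $\theta_j \in (0,2\pi]$ are
multiples of $2\pi/m$ and $\theta_1 = 2\pi/m$, so $\theta = 2\pi/m$. Theorem
\ref{thm:chord} gives $x \in \Sigma$ and $\tau \in [\pi r_-^2/m,\pi r_+^2/m]$
with $\phi^R_\tau(x) = \psi(x)$. Consequently,
\begin{equation*}
  [0,\tau] \to \Sigma/\mathbb{Z}_m, \qquad t \mapsto p\bigl(\phi^R_t(x)\bigr)
\end{equation*}
is a periodic Reeb orbit. Its lift starting at $x$ ends at $\psi(x) \neq x$, so
it is not contractible. Finally, $\Sigma \cong \mathbb{S}^{2n-1}$ is simply
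connected for $n \geq 2$. Hence path lifting identifies
$\pi_1(\Sigma/\mathbb{Z}_m)$ with the deck group, and the class of the orbit
with the generator $\psi$.
\end{proof}

\begin{remark}
The iterates of this orbit represent all free homotopy classes of loops in
$\Sigma/\mathbb{Z}_m$. The two bounds on the period coincide for a round
sphere, so neither constant can be improved.
\end{remark}

\begin{remark}
Taking $\theta_1 = \dots = \theta_n = 2\pi$ in Theorem \ref{thm:chord} recovers
Theorem \ref{thm:Rabinowitz}.
\end{remark}

\section{Further Steps}
\label{sec:further}

We close with two limitations of the method. First, it produces a single orbit.
Other splittings of $E_N$ lead to other critical values, but the corresponding
orbits may be iterates of one another. So the argument does not address the
question raised in \cite{ALM22} of whether $\Sigma$ always carries $n$
geometrically distinct symmetric orbits. Second, it depends on the linear
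structure of $\mathbb{C}^n$. It therefore does not replace twisted
Rabinowitz--Floer theory on general Liouville domains, nor in the forcing
theorem for stable hypersurfaces of \cite{Bah21b}.

\end{document}
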